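\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\KLinf}{\operatorname{KL_{inf}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calA}{\mathcal A}
\newcommand{\calT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{On the Sample Size of Power-one Sequential Tests:\\ A Finite-Sample Wald Formula for Composite Hypotheses}
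\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, with the sharp constant and in finite samples, how long a power-one test must run to distinguish a composite null $\calP$ from a composite alternative $\calQ$. Let $N$ be the first sample size at which every mixture of alternatives has KL divergence at least $\log(1/\alpha)$ from every mixture of nulls. The minimax expected stopping time equals $N$, up to a bounded number of observations and a relative error of order $1/\sqrt{\log(1/\alpha)}$, which is optimal. This holds uniformly over all dominated hypotheses with a given bound on their likelihood ratios, and over all Gaussian location problems in every dimension. No convexity, smoothness or entropy condition is needed. For the same problems, a series test decides which functions $Q\mapsto\E_Q[\tau]$ are attainable, up to a factor $1+\eps$ in time and a constant factor in a small level $\alpha$. The Wald, Farrell and high-dimensional regimes are special cases. Finally, for completely arbitrary hypotheses, we show that the sample size has a sharp threshold if and only if it is insensitive to the adversarial deletion of boundedly many observations.
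\end{abstract}

\section{Introduction}
Let $X_1,X_2,\dots$ be i.i.d.\ observations whose law lies in a null class $\calP$ or in an alternative class $\calQ$. A power-one test of level $\alpha$ is a stopping time $\tau$ that is finite with probability at most $\alpha$ under each null law, and with probability one under each alternative. We ask how small $\E_Q[\tau]$ can be made.

The general answers available so far concern one of two limits. In the Wald setting, the hypotheses are fixed and $\alpha\to0$. \citet{ARR} prove the lower bound $\log(1/\alpha)/\KLinf(Q,\calP)$, where $\KLinf(Q,\calP):=\inf_{P\in\calP}\KL(Q,P)$, and \citet{Ramdas} and \citet{DS} identify the exact first-order constant for every null. In the Farrell setting, $\alpha$ is fixed and $Q$ approaches the null. There, \citet{ARR} obtain an iterated-logarithm lower bound, along with sufficient conditions for matching its order.

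Two examples show what these limits leave open. For point hypotheses, the test of \citet{Wald} needs about $\log(1/\alpha)/\KL(Q,P)$ observations. This approximation does not require $P$ and $Q$ to be fixed. It is accurate as soon as $\log(1/\alpha)$ is large compared with the evidence that a single observation can carry.

Next, consider testing $N(0,I_d)$ against $\{N(\theta,I_d):\|\theta\|\ge\rho\}$. The Wald limit gives $2\log(1/\alpha)/\rho^2$. When $1\ll\log(1/\alpha)\ll d$, the true worst-case answer is $2\sqrt{d\log(1/\alpha)}/\rho^2$, which is larger by an unbounded factor. The limit becomes accurate only when $\alpha$ is much smaller than $e^{-d}$.

This paper gives a formula for composite hypotheses that has the same range of validity as Wald's formula for point hypotheses.

\paragraph*{Contributions} Write $Q_w^n$ and $P_\pi^n$ for the laws of $n$ observations under priors $w$ on $\calQ$ and $\pi$ on $\calP$. In the first three items, either the hypotheses are dominated and $dQ/dP\le e^b$ for all pairs, or they are arbitrary subsets of a Gaussian location family and $b=0$.
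\begin{enumerate}
\item Let $N$ be the least $n$ with $\inf_{w,\pi}\KL(Q^n_w,P^n_\pi)\ge\log(1/\alpha)$. There is a universal constant $C$ such that, whenever $\log(1/\alpha)\ge C(1+b)$,
\begin{equation}\label{eq:main}
\Big|\inf_\tau\sup_{Q\in\calQ}\E_Q[\tau]-N\Big|\le C\bigg(N\sqrt{\frac{1+b}{\log(1/\alpha)}}+1\bigg)
\end{equation}
(Theorems~\ref{th:lb1} and~\ref{th:ub1}). The order $1/\sqrt{\log(1/\alpha)}$ cannot be improved (Example~\ref{ex:sharp}). If the likelihood ratios only have a bounded moment, then \eqref{eq:main} holds with $b=O(\log N)$.

\item For a function $T:\calQ\to[1,\infty)$, we ask whether one test can have $\E_Q[\tau]\le T(Q)$ for every $Q$. The answer is decided by comparing $\alpha$ with
\begin{equation}\label{eq:K}
K(T):=\sup_\pi\sum_{n\ge1}\frac1n\exp\Big(-\inf_{w\text{ on }\{T\le n\}}\KL(Q_w^n,P_\pi^n)\Big).
\end{equation}
For $\alpha\le\eps$, the necessary condition (Theorem~\ref{th:lb2}) and the sufficient condition (Theorem~\ref{th:ub2}) differ by a factor $1+O(\eps)$ in time, a few observations, and a factor in $\alpha$ that depends only on $\eps$ and $b$.

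\item As $\alpha\to0$, a power-one test saves at most a factor $4^{1+b}+o(1)$ over the best fixed-sample test with both errors $\alpha$, uniformly in the hypotheses (Corollary~\ref{cor:four}). The classical factor of four for two Gaussian means is therefore the largest saving in any composite Gaussian location problem.

\item With no assumption on $\calP$ and $\calQ$, not even a reference measure, we characterize when the sample size is asymptotically the same for every prescribed power (Theorem~\ref{th:cutoff}). This happens exactly when guarding against a bounded number of adversarial deletions is free to first order.
\end{enumerate}
The common tool is a hypercontractive inequality, and its reverse, for random subsampling (Lemma~\ref{lem:thin}). Subsampling requires no knowledge of the law of the data, so a single operation smooths a statistic under all members of $\calP\cup\calQ$ at once.

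\paragraph*{Limitations} We treat i.i.d.\ data only. Some restriction on the likelihood ratios is necessary for \eqref{eq:main} (Example~\ref{ex:rare}), and ours excludes undominated classes such as all laws on $[0,1]$ with a given mean. Only the fourth result covers these. Evaluating $N$ can be hard in a given problem, our tests come from a minimax argument, and we have not optimized constants.

\paragraph*{Paper outline} Section~\ref{sec:prelim} gives definitions and discusses earlier work. Section~\ref{sec:lb} contains the lower bounds, and Section~\ref{sec:ub} the matching tests and examples. Section~\ref{sec:cutoff} treats arbitrary hypotheses. The subsampling inequality is proved in Appendix~\ref{app:thin}, and the other deferred proofs follow it.

\section{Preliminaries: setup and background}\label{sec:prelim}
Let $\calP$ and $\calQ$ be nonempty sets of probability measures on a measurable space $\mathcal X$. Let $\calT_\alpha$ be the set of stopping times $\tau\in\{1,2,\dots,\infty\}$ of the data such that
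\[
P[\tau<\infty]\le\alpha\quad\forall P\in\calP,\qquad Q[\tau<\infty]=1\quad\forall Q\in\calQ .
\]
Throughout, $L:=\log(1/\alpha)$ and
\[
S(\alpha):=\inf_{\tau\in\calT_\alpha}\ \sup_{Q\in\calQ}\E_Q[\tau].
\]

\paragraph*{KL between mixtures: the separation notion} All priors are finitely supported. Put $Q_w^n:=\sum_Qw(Q)Q^n$ and $P_\pi^n:=\sum_P\pi(P)P^n$. For $\calA\subseteq\calQ$, define
\[
G_n(\calA,\pi):=\inf_{w\text{ on }\calA}\KL(Q_w^n,P_\pi^n),\qquad G_n(\calA):=\inf_{\pi\text{ on }\calP}G_n(\calA,\pi),\qquad G_n:=G_n(\calQ),
\]
and
\[
N(\alpha):=\inf\{n\ge1:G_n\ge L\}.
\]
The number $G_n$ is the dual form of the best worst-case expected logarithm of an e-variable on $n$ observations, known as the GROW value \citep{GHK,RLRR}. Point-mass priors give $G_n\le n\inf_Q\KLinf(Q,\calP)$. The following properties are proved in Appendix~\ref{app:lb}.

\begin{lemma}\label{lem:G}
\emph{(a)} Both $G_n(\calA,\pi)$ and $G_n(\calA)/n$ are nondecreasing in $n$.
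\emph{(b)} For countably many sets $\calA_k\subseteq\calQ$, we have $e^{-G_n(\cup_k\calA_k)}\le\sum_ke^{-G_n(\calA_k)}$.
\end{lemma}

\paragraph*{The evidence in one observation} The \emph{Gaussian case} is the one in which $\calP\cup\calQ\subseteq\{N(\theta,I_d):\theta\in\R^d\}$ for some $d$. There we set $b_n:=0$. In every other case, if $\calP\cup\calQ$ is dominated by a $\sigma$-finite measure $\mu$, we set
\[
b_n:=\inf_{\gamma>0}\frac{\log(3nM_\gamma)}{\gamma},\qquad M_\gamma:=\sup_{P\in\calP,\,Q\in\calQ}\E_Q\Big[\Big(\frac{dQ}{dP}\Big)^{\gamma}\Big]\ge1,
\]
where the expectation is infinite if $Q\not\ll P$. For undominated hypotheses, $b_n:=\infty$. The sequence $b_n$ is nondecreasing and satisfies $b_{7n}\le3b_n$. Let $b_\infty:=\sup_nb_n$. If $dQ/dP\le e^b$ for all pairs, then $b_\infty\le b$. If some $M_\gamma$ is finite, then $b_n=O(\log n)$.

\paragraph*{Related work} The expected sample size of power-one tests in parametric families was studied by \citet{Farrell} and \citet{RS}. \citet{ARR} carried both asymptotic regimes to general hypotheses, and their paper is our starting point. The idea of dividing the level among time scales, which underlies \eqref{eq:K}, appears in the lower bounds of \citet{Farrell}, \citet{CL} and \citet{ARR}. In those bounds, a single null law plays the role of $\pi$.

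For a point alternative, \citet{RR} showed that the optimal growth rate of e-processes is a regularized divergence $d_\star$, which can be smaller than $\KLinf$. \citet{Ramdas} and \citet{DS} proved that the optimal expected sample size is $(1+o(1))L/d_\star$, and studied when one test attains it over a class. These theorems need no restriction on likelihood ratios, but their $o(1)$ depends on the problem. Finer results exist for particular nulls, such as bounded means \citep{DA} and total variation balls \citep{SR}.

For a fixed sample size, duality with mixtures goes back to Le Cam and \citet{Kraft}. Sharp constants have been computed for many specific models \citep{IS}, and general finite-sample bounds are given by \citet{VE}. To our knowledge, no earlier result identifies the expected stopping time to first order uniformly over composite problems, or characterizes the attainable functions $Q\mapsto\E_Q[\tau]$ to that accuracy at a given level.

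The use of reverse hypercontractivity for strong converses is due to \citet{LHV}; see also \citet{MOS}. Their general argument resamples from a known law and loses a term of order $\sqrt n$. This is too much here, since $L$ may be far smaller than $\sqrt n$. Our subsampling inequality applies the differentiation argument of \citet{Gross} to an entropy inequality of \citet{Wu}. Related inequalities for Poisson measures are those of \citet{BL} for bounded increments, \citet{Johnson} for thinning on the integers, and \citet{NPY} for monotone functionals. The criterion in Section~\ref{sec:cutoff} is in the spirit of \citet{Friedgut} and \citet{Aldous}. Their results concern monotone events, and rejection regions need not be monotone.

\paragraph*{Notation} We write $R[f]$ for the integral of $f$ under a measure $R$, and use $\inf\emptyset=\infty$. The letter $C$ denotes a universal constant whose value may change between occurrences.

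\section{Lower bounds for composite testing problems}\label{sec:lb}

\subsection{A strong converse at a fixed sample size}
By data processing, a test with level $\alpha$ and power $\beta$ forces a divergence of about $\beta L$. The next result shows that slightly more data force a divergence of about $L$. The loss does not depend on the size of the classes or on the gap between them.

\begin{proposition}\label{prop:conv}
Let $\eps,\beta\in(0,1]$, and let $m\ge1$ and $n\ge(1+\eps)m$ be integers with $b_n<\infty$. Suppose that $\phi:\mathcal X^m\to[0,1]$ satisfies $Q^m[\phi]\ge\beta$ for all $Q\in\calA$. Then, for every $\pi$,
\[
G_n(\calA,\pi)\ge\log\frac1{P_\pi^m[\phi]}-\frac{20(1+b_n)}{\eps}\log\frac e\beta .
\]
\end{proposition}
\begin{proof}[Proof sketch]
Since $\phi$ is a good test, the Bayes factor $dQ_w^m/dP_\pi^m$ is of order at least $1/P^m_\pi[\phi]$ with probability about $\beta$. So its small positive moments are large. Now average the Bayes factor over random subsamples of the larger data set. The null expectation stays at most one. By reverse hypercontractivity, the bound on a small moment becomes a bound on the expected logarithm, and hence on the divergence. Appendix~\ref{app:lb} has the full proof.
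\end{proof}

\subsection{Worst-case stopping times}
When $N=N(\alpha)<\infty$, define
\[
\eps_\alpha:=16\sqrt{(1+b_N)/L}.
\]
If $\eps=\eps_\alpha\le1/2$, then $L\ge1024$, and
\begin{equation}\label{eq:epsfacts}
\frac{20(1+b_N)}{\eps}\le\frac{\eps L}{12},\qquad\sum_{k\ge1}e^{-k\eps L/2}\le\frac12 .
\end{equation}

\begin{theorem}\label{th:lb1}
If $N=N(\alpha)<\infty$ and $\eps_\alpha\le1/2$, then $S(\alpha)\ge(1-6\eps_\alpha)N-7$.
\end{theorem}
\begin{proof}
Write $\eps=\eps_\alpha$, $\Delta=\lceil\eps N\rceil$ and $u_k=N-1-3k\Delta$. Since $u_2\ge(1-6\eps)N-7$, it suffices to rule out a test $\tau\in\calT_\alpha$ with $\E_Q[\tau]<u_2$ for all $Q$. Suppose that there is one. On every path,
\[
u_1-\tau\le3\Delta\sum_{k\ge1}\one\{\tau\le u_k\}.
\]
Hence $\sum_kQ[\tau\le u_k]>1$ for each $Q$, and the sets $\calA_k:=\{Q:Q[\tau\le u_k]\ge2^{-k}\}$ cover $\calQ$.

If $\calA_k\ne\emptyset$, then $u_k\ge1$ and so $k\eps<1$. Apply Proposition~\ref{prop:conv} to $\phi=\one\{\tau\le u_k\}$, with $m=u_k$, $n=u_k+k\Delta$, $\beta=2^{-k}$, and $k\eps$ in place of $\eps$. By \eqref{eq:epsfacts}, we get $G_n(\calA_k)\ge(1-\eps/2)L$. Since $N-1=n+2k\Delta\ge(1+2k\eps)n$, Lemma~\ref{lem:G}(a) gives
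\[
G_{N-1}(\calA_k)\ge(1+2k\eps)(1-\eps/2)L\ge(1+k\eps)L .
\]
Lemma~\ref{lem:G}(b) now yields $e^{-G_{N-1}}\le\alpha\sum_ke^{-k\eps L}\le\alpha$. This contradicts the minimality of $N$.
\end{proof}

\subsection{Instance-wise stopping times}
If the hypotheses are not separated, then $S(\alpha)=\infty$, and the object of interest is the whole function $Q\mapsto\E_Q[\tau]$. In the notation of Section~\ref{sec:prelim}, the series \eqref{eq:K} reads
\[
K(T)=\sup_\pi\sum_{n\ge1}\frac1n\,e^{-G_n(\{T\le n\},\pi)}.
\]
For $\eps\in(0,1/2]$, let $\Lambda:=\eps^{-C(1+b_\infty)/\eps}$ with a sufficiently large universal $C$.

\begin{theorem}\label{th:lb2}
Let $b_\infty<\infty$, $\alpha,\eps\in(0,1/2]$ and $\tau\in\calT_\alpha$. If
\[
T(Q)\ge\frac{1+\eps}{1-\alpha}\,\E_Q[\tau]+2\qquad\forall Q\in\calQ,
\]
then $K(T)\le\Lambda\alpha$.
\end{theorem}
The factor $1-\alpha$ is already present in Farrell's theorem. It reflects that a test may spend most of its level on rejecting immediately.

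The events $\{\tau\le m\}$ do not have summable null probabilities. The next lemma obtains summability by symmetrizing them.

\begin{lemma}\label{lem:sym}
Let $Z_m$ be the average of $\one\{\tau\le m\}$ over all orderings of $X_1,\dots,X_m$. For every law $P$,
\[
\sum_{m\ge1}\frac{\V_P(Z_m)}m\le15\,P[\tau<\infty].
\]
\end{lemma}
\begin{proof}
For $i\ge0$, the event $\{2^{-i-1}m<\tau\le2^{-i}m\}$ depends on at most $2^{-i}m$ observations. Call its probability $p_i$. Its symmetrized indicator is a U-statistic, whose variance is at most $2^{-i}p_i$ \citep{Hoeffding}. By the Minkowski and Cauchy--Schwarz inequalities,
\[
\V_P(Z_m)\le\Big(\sum_i\sqrt{2^{-i}p_i}\Big)^2\le\Big(\sum_i2^{-i/2}\Big)\sum_i2^{-i/2}p_i\le5\,\E_P\big[\sqrt{\tau/m}\,\one\{\tau\le m\}\big].
\]
Divide by $m$, sum, and use $\sum_{m\ge\tau}m^{-3/2}\le3\tau^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb2}]
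Let $\eta=\eps/3$ and $\phi_m:=\one\{Z_m\ge\alpha+\eta/8\}$. Under $P\in\calP$, the mean of $Z_m$ is at most $\alpha$. Chebyshev's inequality and Lemma~\ref{lem:sym} give
\begin{equation}\label{eq:summable}
\sum_{m\ge1}\frac{P^m[\phi_m]}m\le\frac{960\,\alpha}{\eta^2}.
\end{equation}
Suppose that $T(Q)\le n$, and let $m=m(n):=\lfloor n/(1+\eta)\rfloor$. Since $(1+\eta)^2\le1+\eps$, we have $m\ge(1+\eta)\E_Q[\tau]/(1-\alpha)$. By Markov's inequality,
\[
\E_Q[Z_m]=Q[\tau\le m]\ge1-\frac{1-\alpha}{1+\eta}\ge\alpha+\frac\eta4 .
\]
As $Z_m\le1$, this implies $Q^m[\phi_m]\ge\eta/8$. Therefore, by Proposition~\ref{prop:conv},
\[
e^{-G_n(\{T\le n\},\pi)}\le(8e/\eta)^{20(1+b_\infty)/\eta}\,P_\pi^{m(n)}[\phi_{m(n)}]
\]
whenever $\{T\le n\}$ is nonempty. Each $m$ equals $m(n)$ for at most two values of $n$, and $m(n)\le n$. Summing with weights $1/n$ and using \eqref{eq:summable} completes the proof.
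\end{proof}

\section{Upper bounds: tests that meet the lower bounds}\label{sec:ub}
The counterpart of Proposition~\ref{prop:conv} builds a sequence of fixed-sample tests that share one error budget. Different null laws may divide the budget differently. The proof is in Appendix~\ref{app:ub}.

\begin{proposition}\label{prop:direct}
For countably many indices $j$, let $\calA_j\subseteq\calQ$ and $\eps_j,\delta_j\in(0,1]$, and let $m_j\ge1$ and $n_j\ge(1+\eps_j)m_j$ be integers with $b_{n_j}<\infty$. Suppose that
\[
\sup_\pi\sum_jc_j\,e^{-G_{m_j}(\calA_j,\pi)}\le\alpha,\qquad\text{where }c_j:=(e/\delta_j)^{20(1+b_{n_j})/\eps_j}.
\]
Then there are tests $\phi_j:\mathcal X^{n_j}\to\{0,1\}$ such that
\[
\sum_jP^{n_j}[\phi_j]\le\alpha\quad\forall P\in\calP,\qquad Q^{n_j}[\phi_j]\ge1-\delta_j\quad\forall Q\in\calA_j .
\]
\end{proposition}

\subsection{Worst-case stopping times}
We first record a crude test that serves as a fallback.

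\begin{lemma}\label{lem:fallback}
Let $\alpha\le1/400$. If a test $\phi:\mathcal X^n\to\{0,1\}$ has level $\alpha$ on $\calP$ and power at least $0.9$ on $\calQ$, then $S(\alpha/2)\le Cn$.
\end{lemma}
\begin{proof}
Apply $\phi$ to consecutive blocks, and stop after the first $r\ge3$ blocks of which at least half reject. The level is at most $\sum_{r\ge3}2^r\alpha^{r/2}\le\alpha/2$. Under an alternative, the test continues past block $r\ge3$ with probability at most $(2\sqrt{0.1})^r$.
\end{proof}

\begin{theorem}\label{th:ub1}
If $N=N(\alpha)<\infty$ and $\eps_\alpha\le1/2$, then $S(\alpha)\le(1+C\eps_\alpha)N+C$.
\end{theorem}
\begin{proof}
Write $\eps=\eps_\alpha$ and $J=\lfloor1/\eps\rfloor\ge2$. For $1\le j\le J$, take
\[
\calA_j=\calQ,\quad\eps_j=j\eps,\quad\delta_j=e^{-j^2},\quad m_j=\lceil(1+j\eps)N\rceil,\quad n_j=\lceil(1+j\eps)m_j\rceil .
\]
Then $n_j\le(1+3j\eps)N+3\le7N$. So $b_{n_j}\le3b_N$, and \eqref{eq:epsfacts} gives $\log c_j\le j\eps L/2$. By Lemma~\ref{lem:G}(a), $G_{m_j}\ge(1+j\eps)L$. It follows that $\sum_jc_je^{-G_{m_j}}\le\alpha/2$, and Proposition~\ref{prop:direct} supplies tests $\phi_j$ of total level $\alpha/2$.

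Stop at the first $n_j$ for which $\phi_j=1$. If there is none, run the test of Lemma~\ref{lem:fallback}, built from $\phi_J$, on fresh data. The resulting $\tau$ lies in $\calT_\alpha$. With $\delta_0:=1$, and since $\delta_J\le\eps$,
\[
\E_Q[\tau]\le N+\sum_{j=1}^J(3j\eps N+3)\,\delta_{j-1}+C\delta_JN\le(1+C\eps)N+C.\qedhere
\]
\end{proof}
Theorems~\ref{th:lb1} and~\ref{th:ub1} together prove \eqref{eq:main}.

\subsection{Instance-wise stopping times}
\begin{theorem}\label{th:ub2}
Let $b_\infty<\infty$, $\alpha,\eps\in(0,1/2]$ and $T:\calQ\to[1,\infty)$. If $K(T)\le\alpha/\Lambda$, then some $\tau\in\calT_\alpha$ satisfies
\[
\E_Q[\tau]\le(1+\eps)T(Q)+3\qquad\forall Q\in\calQ .
\]
\end{theorem}
\begin{proof}
Let $\eta=\eps/10$ and $\ell_1=1$. Define
\[
m_j=\lfloor(1+\eta)\ell_j\rfloor,\qquad\ell_{j+1}=m_j+1,\qquad n_j=\lceil(1+\eta)m_j\rceil,\qquad\calA_j=\{T\le\ell_j\}.
\]
For $\ell_j\le n\le m_j$, we have $G_n(\{T\le n\},\pi)\le G_{m_j}(\calA_j,\pi)$. The sum of $1/n$ over this range is at least $\log(1+\eta)\ge\eta/2$. Hence
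\[
\sum_je^{-G_{m_j}(\calA_j,\pi)}\le2K(T)/\eta\qquad\text{for every }\pi .
\]
By the choice of $\Lambda$, Proposition~\ref{prop:direct} applies with $\eps_j=\eta$ and $\delta_j=\eta^2/2$.

Apply $\phi_j$ to the $n_j$ observations that follow the first $\lfloor\eta n_j\rfloor$. This window ends at time
\[
t_j:=n_j+\lfloor\eta n_j\rfloor\le(1+\eta)^3\ell_j+1+\eta .
\]
The stopping time $\tau:=\inf\{t_j:\phi_j=1\}$ has level $\alpha$.

Fix $Q$. Let $j_0$ be the least $j$ with $\ell_j\ge T(Q)$, so that $\ell_{j_0}\le(1+\eta)T(Q)+1$. Recursively, let $j_{i+1}$ be the least $j$ with $\eta\ell_j\ge t_{j_i}$. Then $\ell_{j_{i+1}}\le(1+\eta)t_{j_i}/\eta+1$, which gives $t_{j_{i+1}}\le2t_{j_i}/\eta$. The windows with indices $j_0,j_1,\dots$ are disjoint, so under $Q$ their tests fail independently, each with probability at most $\eta^2/2$. Thus $\tau$ is finite $Q$-a.s., and
\[
\E_Q[\tau]\le\sum_{i\ge0}(\eta^2/2)^i\,t_{j_i}\le\frac{t_{j_0}}{1-\eta}\le(1+\eps)T(Q)+3.\qedhere
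\]
\end{proof}

\subsection{Examples}
\begin{example}[Wald's regime]
Fix hypotheses with $b_n=O(\log n)$. By Lemma~\ref{lem:G}, $G_n/n$ increases to a limit $d_\star$. If $0<d_\star<\infty$, then $N(\alpha)\sim L/d_\star$ and $\eps_\alpha\to0$. Hence $S(\alpha)\sim L/d_\star$. For a point alternative, this is the known first-order law.
\end{example}

\begin{example}[High dimension]
For a point null $P$, we have $\KL(Q^n_w,P^n)=n\sum_Qw(Q)\KL(Q,P)-I_n(w)$, where $I_n(w)$ is the mutual information between $Q\sim w$ and the sample. If all alternatives have the same divergence $\kappa$ from $P$, then $N(\alpha)$ is the least $n$ with
\[
n\kappa\ge\log(1/\alpha)+\sup_wI_n(w).
\]
Formula \eqref{eq:main} remains accurate when the last term is far larger than $\log(1/\alpha)$.

For the Gaussian problem in the introduction, put $u=n\rho^2/d$. The capacity bound for the Gaussian channel gives $G_n\ge\frac d2(u-\log(1+u))$. A point mass gives $G_n\le du/2$. Independent random signs $\theta_i=\pm\rho/\sqrt d$ give $G_n\le(1+o(1))du^2/4$ as $u\to0$. So, if $L\to\infty$ and $N(\alpha)\to\infty$, then $\rho^2S(\alpha)\sim2L$ when $L/d\to\infty$, and $\rho^2S(\alpha)\sim2\sqrt{dL}$ when $L/d\to0$.
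\end{example}

\begin{example}[Farrell's regime]
Test $\theta\le0$ against $\theta>0$ for $N(\theta,1)$ data, and let $\rho_n:=\inf\{\theta>0:T(\theta)\le n\}$. The e-variable $\exp(\rho_n\sum_{i\le n}X_i-n\rho_n^2/2)$ shows that $G_n(\{T\le n\},\pi)\ge n\rho_n^2/2$, with equality when $\pi$ is the point mass at zero. Therefore
\[
K(T)=\sum_{n\ge1}\frac1n\,e^{-n\rho_n^2/2}.
\]
If $n\rho_n^2\sim c\log\log n$, the series converges for $c>2$ and diverges for $c<2$. This recovers the iterated logarithm together with Farrell's constant.
\end{example}

\begin{example}[The error term is of the right order]\label{ex:sharp}
Fix $L$ and an integer $m$. In $\R^{1+M}$, test the mean $0$ against the $M$ means $(\rho,ae_i)$, where $\rho^2=2L/m$ and $a^2=2\log(M)/m$. Use the uniform prior, and apply Jensen's inequality to the $M-1$ coordinates without signal. With $Z\sim N(0,1)$, this gives
\[
G_n\le n\rho^2/2+\E\log\big(1+M^{-1}e^{a\sqrt nZ+na^2/2}\big).
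\]
For $n<m$, the last term vanishes as $M\to\infty$. So $N(\alpha)\ge m$ for large $M$.

Let $\sigma$ be Wald's one-sided test on the first coordinate, with threshold $2/\alpha$. In addition, reject at time $m+1$ if one of the other $M$ standardized sums exceeds $\sqrt{(2+1/m)\log M}$. Both errors of this additional test vanish as $M\to\infty$. Hence $S(\alpha)\le\E[\sigma\wedge(m+1)]+o(1)$. As $m\to\infty$, the ratio $\sigma/m$ converges in law to the time $H$ at which $Lt+\sqrt{2L}\,W_t$ reaches $L+\log2$, where $W$ is a Brownian motion. As $L\to\infty$, $\sqrt L(H-1)$ converges in law to $N(0,2)$. So there is $c>0$ such that, for every large $L$, some problems with arbitrarily large $N(\alpha)$ have $S(\alpha)\le(1-c/\sqrt L)N(\alpha)$.
\end{example}

\subsection{How much can sequential sampling save?}
For two Gaussian means, a fixed-sample test with both errors $\alpha$ needs asymptotically four times as many observations as Wald's test \citep{Aivazian,DEW}. No composite Gaussian location problem allows a larger saving. The proof is in Appendix~\ref{app:ub}.

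\begin{corollary}\label{cor:four}
For all $b\ge0$ and $\eps>0$ there is $\alpha_0>0$ with the following property. If $b_\infty\le b$, $\alpha\le\alpha_0$ and $N(\alpha)<\infty$, then some test with a fixed sample size of at most $(4^{1+b}+\eps)(S(\alpha)+8)$ has error probability at most $\alpha$ under every law in $\calP\cup\calQ$.
\end{corollary}

\section{Sharp thresholds for arbitrary hypotheses}\label{sec:cutoff}
Formula \eqref{eq:main} rests on a sharp threshold: the attainable power rises from near zero to near one within a window of length $o(N)$. This can fail.

\begin{example}\label{ex:rare}
Test $\operatorname{Ber}(0)$ against $\operatorname{Ber}(q)$ with $q\to0$. Then $N(\alpha)=1$ but $S(\alpha)=1/q$, and power $\beta$ requires about $q^{-1}\log\frac1{1-\beta}$ observations. The entire case against the null rests on one observation.
\end{example}

We show that reliance on boundedly many observations is the only obstruction. Call $x\in\mathcal X^n$ \emph{$k$-good} for a set $D\subseteq\mathcal X^{n-k}$ if deleting any $k$ entries of $x$ leaves a sequence in $D$. Let $n_k(\alpha,\beta)$ be the least $n>k$ for which some measurable $D$ satisfies
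\[
P^{n-k}[D]\le\alpha\quad\forall P\in\calP,\qquad Q^n[\text{the sample is $k$-good for }D]\ge\beta\quad\forall Q\in\calQ .
\]
Thus $n_0(\alpha,\beta)$ is the usual minimax sample size, and $n_k\ge n_0$.

\begin{theorem}\label{th:cutoff}
Consider any sequence of testing problems, on arbitrary measurable spaces, with levels $\alpha\to0$. Suppose that $n_0(\alpha,\beta)$ is finite and tends to infinity for each $\beta\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $\beta\in(0,1/2)$, $\ n_0(\alpha,1-\beta)/n_0(\alpha,\beta)\to1$.
\item[(b)] For every $k\ge1$ and $\beta\in(0,1)$, $\ n_k(\alpha,\beta)/n_0(\alpha,\beta)\to1$.
\end{enumerate}
When they hold, $S(\alpha)/n_0(\alpha,1/2)\to1$.
\end{theorem}
\begin{proof}[Proof sketch]
A test that survives $k$ deletions yields a statistic to which no observation contributes more than $L/k$ units of log-evidence. Lemma~\ref{lem:thin}, with $b=L/k$, then raises the power from $\beta$ to $1-\beta$ at a cost of $O(1+L/k)$ in evidence. Conversely, a test with power very close to one rejects on almost all subsamples of a slightly larger data set, and a fixed fraction of these avoid any $k$ given observations. Appendix~\ref{app:cutoff} has the full proof.
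\end{proof}

\section{Conclusion}
Wald's formula extends to composite hypotheses once $n\KL(Q,P)$ is replaced by the least divergence between mixtures. Its accuracy then depends only on how $\log(1/\alpha)$ compares with the evidence in one observation. The same divergences, summed over time scales, determine which instance-wise sample sizes a single test can attain. It remains open whether there is an analogue for dependent or adaptively collected data, where random subsampling no longer preserves the model.

\begin{appendix}

\section{On random subsampling}\label{app:thin}

\subsection{Hypercontractivity}
For a law $R$ and a real $t>0$, let $R^{(t)}$ be the law of $\omega=(X_1,\dots,X_\nu)$, where $X_i\sim R$ and $\nu=|\omega|$ is an independent Poisson variable of mean $t$. We write $\omega+x$ and $\omega-x$ for adding and removing a point, and $\omega'\subseteq\omega$ for a subsample. A symmetric measurable function $F\ge0$ is \emph{$b$-stable} if
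\[
F(\omega+x)\le e^bF(\omega)\qquad\text{for all }\omega,x .
\]
Regard $F$ as a statistic at time $s$. For $t\ge s$, let $F_t(\omega)$ be the expectation of $F(\omega')$, where $\omega'$ retains each point of $\omega$ independently with probability $s/t$. Then $R^{(t)}[F_t]=R^{(s)}[F]$ for every $R$. Conditioning on whether a given point is retained shows that $F_t$ is $b$-stable if $F$ is, and that
\begin{equation}\label{eq:gen}
t\,\partial_tF_t(\omega)=\sum_{x\in\omega}\big(F_t(\omega-x)-F_t(\omega)\big).
\end{equation}
Given $R$, put $\|F\|_{p,t}:=(R^{(t)}[F^p])^{1/p}$ and $\|F\|_{0,t}:=\exp R^{(t)}[\log F]$. These quantities are nondecreasing in $p\in\R$.

\begin{lemma}\label{lem:thin}
Let $F$ be $b$-stable, let $0<s\le t$, and let $q-1=(p-1)(t/s)^{1/(1+b)}$. For every law $R$,
\[
\|F_t\|_{q,t}\ge\|F\|_{p,s}\quad\text{if }p<1,\qquad\|F_t\|_{q,t}\le\|F\|_{p,s}\quad\text{if }p>1 .
\]
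\end{lemma}
\begin{proof}
We may replace $F$ by $F+c$ and let $c\downarrow0$ at the end. Then $c\le F_t(\omega)\le F(\emptyset)e^{b|\omega|}$, which justifies the differentiations below.

Let $\langle\cdot\rangle$ denote expectation over independent $\omega\sim R^{(t)}$ and $x\sim R$. The Poisson series gives
\[
\partial_tR^{(t)}[H]=\langle H(\omega+x)-H(\omega)\rangle,\qquad R^{(t)}\Big[\sum_{x\in\omega}h(\omega-x,x)\Big]=t\,\langle h(\omega,x)\rangle .
\]
For $H>0$, let $\Ent(H):=R^{(t)}[H\log H]-R^{(t)}[H]\log R^{(t)}[H]$. Theorem~1.1 of \citet{Wu} states that
\[
\Ent(H)\le t\,\Big\langle H(\omega+x)\log\frac{H(\omega+x)}{H(\omega)}-H(\omega+x)+H(\omega)\Big\rangle .
\]
Put $v:=\log(F_t(\omega+x)/F_t(\omega))\le b$. For fixed $q\ne0$, these three facts and \eqref{eq:gen} yield
\begin{align*}
\partial_tR^{(t)}[F_t^q]&=\big\langle F_t^q\,\big(e^{qv}-1+qe^{(q-1)v}(1-e^v)\big)\big\rangle=q(1-q)\Big\langle F_t^q\int_0^ve^{qy}(1-e^{-y})\,dy\Big\rangle,\\
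\Ent(F_t^q)&\le t\big\langle F_t^q\,(qve^{qv}-e^{qv}+1)\big\rangle=tq^2\Big\langle F_t^q\int_0^ve^{qy}y\,dy\Big\rangle .
\end{align*}
Now let $q$ vary with $t$ as in the statement, so that $q'=(q-1)/((1+b)t)$. Wherever $q\ne0$,
\begin{align*}
\frac{R^{(t)}[F_t^q]}{1-q}\,\frac d{dt}\log\|F_t\|_{q,t}
&=\frac{\partial_tR^{(t)}[F_t^q]}{q(1-q)}-\frac{\Ent(F_t^q)}{(1+b)tq^2}\\
&\ge\Big\langle F_t^q\int_0^ve^{qy}\Big(1-e^{-y}-\frac y{1+b}\Big)dy\Big\rangle .
\end{align*}
For $0\le y\le b$, we have $1-e^{-y}\ge y/(1+y)\ge y/(1+b)$. For $y<0$, we have $1-e^{-y}\le y\le y/(1+b)$. So the inner integral is nonnegative for every $v\le b$. The sign of $1-q$ is that of $1-p$, and the norm is continuous at the at most one time where $q=0$. Integrating from $s$ to $t$ proves both claims.
\end{proof}

\paragraph*{The Gaussian case} In the Gaussian case, except in Appendix~\ref{app:cutoff}, we read the notation as follows. For $R=N(\theta,I_d)$, let $R^{(t)}$ be the law of $Y_t=t\theta+W_t$, where $W$ is a Brownian motion. At integer times, this is the law of the sufficient statistic $\sum_{i\le t}X_i$. Let $F_t(y):=\E[F(Y_s)\mid Y_t=y]$, which does not depend on $\theta$. Call every $F\ge0$ of at most exponential growth $0$-stable. The standardized versions of $Y_s$ and $Y_t$ have correlation $\sqrt{s/t}$. Lemma~\ref{lem:thin} with $b=0$ is then the theorem of \citet{Nelson} for $p>1$, and that of \citet{Borell} for $p<1$.

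\subsection{Stable Bayes factors}
Fix $n$ with $b_n<\infty$. Outside the Gaussian case, fix any $b>b_n$, and choose $\gamma>0$ with $3nM_\gamma\le e^{\gamma b}$. Then $1/\gamma\le b$, and Jensen's inequality gives $\KL(Q,P)\le b$ for all pairs. In the Gaussian case, take $b=0$ and $1/\gamma=0$.

Given priors $w$ and $\pi$, let $Q_w^{(s)}$ and $P_\pi^{(s)}$ be the corresponding mixtures, and let $B=dQ_w^{(s)}/dP_\pi^{(s)}$. Outside the Gaussian case, $B$ is the ratio of the two mixture densities, and we set it to zero where the denominator vanishes.

\begin{lemma}\label{lem:stable}
Let $s\le n$. There is a $b$-stable $F\le B$ with $Q_w^{(s)}[(B/F)^\gamma]\le e$. In the Gaussian case, we take $F=B$ and omit all terms involving $B/F$.
\end{lemma}
\begin{proof}
The function $F(\omega):=\min_{\omega'\subseteq\omega}e^{b(|\omega|-|\omega'|)}B(\omega')$ is $b$-stable, at most $B$, and positive $Q_w^{(s)}$-a.s. Adding an observation $x$ multiplies $B$ by $\bar q(x)/\bar p(x)$, where the predictive densities $\bar q$ and $\bar p$ are mixtures of members of $\calQ$ and $\calP$. The map $(y,z)\mapsto y^{1+\gamma}z^{-\gamma}$ is convex, so $\int\bar q\,(\bar q/\bar p)^\gamma d\mu\le M_\gamma$.

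Condition on $|\omega|=\nu$. By exchangeability and iterated conditioning, $(B(\omega)/B(\omega'))^\gamma$ has mean at most $M_\gamma^j$ whenever $\omega'$ omits $j$ prescribed indices. Bounding a maximum by a sum, the conditional mean of $(B/F)^\gamma$ is at most
\[
\sum_j\binom\nu j(M_\gamma e^{-\gamma b})^j\le\Big(1+\frac1{3n}\Big)^\nu .
\]
The Poisson average of the right side is $e^{s/(3n)}\le e$.
\end{proof}

\subsection{Returning to a fixed sample size}
\begin{lemma}\label{lem:depoisson}
\emph{(a)} Let $\eps\in(0,1]$, $n\ge(1+\eps)m$ and $u=(1+\eps/2)m$. With $b$ as above,
\[
\KL(Q_w^m,P_\pi^m)-b/\eps\le\KL(Q_w^{(u)},P_\pi^{(u)})\le\KL(Q_w^n,P_\pi^n)+b/\eps .
\]
\emph{(b)} Let $t\le n$, and let $\psi$ be a $[0,1]$-valued test at time $t$. There is $\phi:\mathcal X^n\to[0,1]$ with $R^n[\phi]\le2R^{(t)}[\psi]$ and $R^n[1-\phi]\le2R^{(t)}[1-\psi]$ for every $R$. Rounding $\phi$ to $\one\{\phi\ge1/2\}$ at most doubles both quantities again.
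\end{lemma}
\begin{proof}
In the Gaussian case, both parts follow from sufficiency. Otherwise, let $D_i=\KL(Q_w^i,P_\pi^i)$. The chain rule and convexity give $0\le D_{i+1}-D_i\le b$. The middle term in (a) equals $\E[D_\nu]$, where $\nu$ is Poisson with mean $u$. The inequality $(y-a)_+\le y^2/(4a)$, with $a=\eps m/2$, shows that $\E[(\nu-n)_+]$ and $\E[(m-\nu)_+]$ are at most $u/(2\eps m)\le1/\eps$. This proves (a).

For (b), average $\psi(X_1,\dots,X_\nu)$ over a Poisson variable $\nu$ of mean $t$, conditioned on $\nu\le n$. This event has probability at least $1/2$, because an integer Poisson mean is also a median.
\end{proof}

\section{Technical details for Sections~\ref{sec:prelim} and~\ref{sec:lb}}\label{app:lb}

\subsection{Proof of Lemma~\ref{lem:G}}
(a) The first claim is data processing. For the second, let $m\le n$ and suppose that $\KL(Q_w^n,P_\pi^n)<\infty$. Draw the sample from $Q_w^n$, and then draw $P$ from the posterior computed under $\pi$. Let $\pi'$ be the law of $P$. Let $R_P$ be the conditional law of the sample given $P$, which is exchangeable. The chain rule gives
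\[
\KL(Q_w^n,P_\pi^n)=\KL(\pi',\pi)+\sum_P\pi'(P)\KL(R_P,P^n).
\]
Write $R_{P,i}$ for the law of the first $i$ coordinates under $R_P$. By exchangeability and convexity, the increments of $i\mapsto\KL(R_{P,i},P^i)$ are nondecreasing. Hence $\KL(R_{P,m},P^m)\le\frac mn\KL(R_P,P^n)$, which is Han's inequality. Since $Q_w^m=\sum_P\pi'(P)R_{P,m}$, joint convexity gives $\KL(Q_w^m,P_{\pi'}^m)\le\frac mn\KL(Q_w^n,P_\pi^n)$.

(b) Write a prior on $\cup_k\calA_k$ as $w=\sum_k\lambda_kw_k$, with $w_k$ a prior on $\calA_k$. Since $Q_w^n\ge\lambda_kQ_{w_k}^n$, Jensen's inequality gives
\[
\KL(Q_w^n,P_\pi^n)\ge\sum_{k:\lambda_k>0}\lambda_k\big(G_n(\calA_k)+\log\lambda_k\big)\ge-\log\sum_ke^{-G_n(\calA_k)} .
\]

\subsection{Proof of Proposition~\ref{prop:conv}}
Take $b=b_n+1$, or $b=0$ in the Gaussian case. Fix a prior $w$ on $\calA$, and let $B$ and $F$ be as in Lemma~\ref{lem:stable} with $s=m$. Let $\psi(\omega):=\phi(X_1,\dots,X_m)\one\{|\omega|\ge m\}$; in the Gaussian case, let $\psi:=\E[\phi\mid Y_m]$. Then $Q^{(m)}[\psi]\ge\beta/2$ for $Q\in\calA$, and $P_\pi^{(m)}[\psi]\le P_\pi^m[\phi]$.

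Put $u=(1+\eps/2)m$ and
\[
p:=1-(m/u)^{1/(1+b)}\ge\frac{1-m/u}{1+b}\ge\frac{\eps}{3(1+b)},\qquad\frac1\lambda:=\frac1p+\frac1\gamma+1 .
\]
Fix $Q$ in the support of $w$. Almost surely, $\psi\le\psi^\lambda=F^\lambda(B/F)^\lambda(\psi/B)^\lambda$. By H\"older's inequality,
\[
(\beta/2)^{1/\lambda}\le\big(Q^{(m)}[F^p]\big)^{1/p}\,\big(Q^{(m)}[(B/F)^\gamma]\big)^{1/\gamma}\,Q^{(m)}[\psi/B].
\]
Our choice of $p$ corresponds to $q=0$ in Lemma~\ref{lem:thin}. So the first factor on the right is at most $\exp Q^{(u)}[\log F_u]$.

Take logarithms, average over $w$, and apply Jensen's inequality to the other two factors. Lemma~\ref{lem:stable} bounds one of them, and $Q_w^{(m)}[\psi/B]\le P_\pi^m[\phi]$ bounds the other. We obtain
\[
Q_w^{(u)}[\log F_u]\ge\log\frac1{P_\pi^m[\phi]}-\frac1\lambda\log\frac2\beta-\frac1\gamma .
\]
Since $P_\pi^{(u)}[F_u]=P_\pi^{(m)}[F]\le1$, the Donsker--Varadhan inequality bounds the left side by $\KL(Q_w^{(u)},P_\pi^{(u)})$. By Lemma~\ref{lem:depoisson}(a), this is at most $\KL(Q_w^n,P_\pi^n)+b/\eps$. Finally,
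\[
\frac1\lambda\log\frac2\beta+\frac1\gamma+\frac b\eps\le\frac{6(1+b)}\eps\log\frac e\beta\le\frac{20(1+b_n)}\eps\log\frac e\beta .
\]
Taking the infimum over $w$ completes the proof.

\section{Technical details for Section~\ref{sec:ub}}\label{app:ub}
We use the minimax theorem of \citet{Fan} in the following form. If $f_1,\dots,f_k$ are real-valued concave functions on a convex set, then $\sup_z\min_if_i(z)=\inf_w\sup_z\sum_iw_if_i(z)$, where $w$ ranges over probability vectors.

\begin{lemma}\label{lem:minimax}
Let $\calA_j,\eps_j,m_j,n_j$ be as in Proposition~\ref{prop:direct}. Suppose that $\calP$, the index set and the sets $\calA_j$ are finite and nonempty. Let $u_j=(1+\eps_j/2)m_j$ and $a_j>0$. Let $b^{(j)}>b_{n_j}$, or $b^{(j)}=0$ in the Gaussian case. Then there are $b^{(j)}$-stable functions $F^{(j)}$ with $Q^{(u_j)}[\log F^{(j)}]\ge0$ for all $Q\in\calA_j$, and
\[
\max_{P\in\calP}\sum_ja_jP^{(u_j)}[F^{(j)}]\le2\sup_\pi\sum_ja_j\exp\Big(\frac{2(1+b^{(j)})}{\eps_j}-G_{m_j}(\calA_j,\pi)\Big).
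\]
\end{lemma}
\begin{proof}
Fix $\pi$ and $j$, and drop the index. For each $w$, take $F$ from Lemma~\ref{lem:stable} with $s=u$. Jensen's inequality and Lemma~\ref{lem:depoisson}(a) give
\[
Q_w^{(u)}[\log F]\ge\KL(Q_w^{(u)},P_\pi^{(u)})-1/\gamma\ge G_m(\calA,\pi)-b/\eps-b .
\]
The function $(1+F)/2$ lies in the convex set of $b$-stable functions that are at least $1/2$ and have $P_\pi^{(u)}$-mean at most one. On this set, each map $F\mapsto Q^{(u)}[\log F]$ is real-valued and concave. By the minimax theorem, and since $\log2<1$, one member $F$ of the set has $Q^{(u)}[\log F]\ge G_m(\calA,\pi)-b/\eps-b-1$ for all $Q\in\calA$. After rescaling $F$,
\[
Q^{(u)}[\log F]\ge0\quad\forall Q\in\calA,\qquad P_\pi^{(u)}[F]\le\exp\big(2(1+b)/\eps-G_m(\calA,\pi)\big).
\]
The tuples of stable functions $(F^{(j)})_j$ that satisfy the first of these conditions form a convex set, which does not depend on $\pi$. Applying the minimax theorem on this set, now over $P\in\calP$, finishes the proof.
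\end{proof}

\subsection{Proof of Proposition~\ref{prop:direct}}
First consider the finite setting of Lemma~\ref{lem:minimax}. Take $b^{(j)}=b_{n_j}+1$ outside the Gaussian case, and put
\[
r_j:=\frac{\eps_j}{4(1+b^{(j)})},\qquad a_j:=(4/\delta_j)^{1/r_j}.
\]
Since $n_j/u_j\ge1+\eps_j/3$, we have $(n_j/u_j)^{1/(1+b^{(j)})}\ge1+r_j$. Lemma~\ref{lem:thin} with $p=0$ therefore gives $Q^{(n_j)}[(F^{(j)}_{n_j})^{-r_j}]\le1$ for $Q\in\calA_j$. Let $\psi_j:=\one\{F^{(j)}_{n_j}>1/a_j\}$. By Markov's inequality,
\[
Q^{(n_j)}[1-\psi_j]\le\delta_j/4,\qquad\sum_jP^{(n_j)}[\psi_j]\le\sum_ja_jP^{(u_j)}[F^{(j)}]\le\alpha/4 .
\]
The last step uses $8a_j\exp(2(1+b^{(j)})/\eps_j)\le c_j$. Lemma~\ref{lem:depoisson}(b) yields $[0,1]$-valued tests with
\begin{equation}\label{eq:closed}
Q^{n_j}[1-\phi_j]\le\delta_j/2\quad\forall Q\in\calA_j,\qquad\sum_jP^{n_j}[\phi_j]\le\alpha/2\quad\forall P\in\calP .
\end{equation}

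In general, the $[0,1]$-valued elements of $L^\infty(\mu^{n_j})$ form a weak$^*$ compact set, and the product of these sets over $j$ is compact. The conditions \eqref{eq:closed}, imposed on finite partial sums, are closed. The hypothesis of the proposition passes to finite subproblems, so any finitely many of the conditions can be met; take $\phi_j=0$ when there is no power constraint for $j$. By compactness, all of them can be met together. Rounding each $\phi_j$ at $1/2$ completes the proof.

\subsection{Proof of Corollary~\ref{cor:four}}
Choose $\eta\in(0,1]$ with $(1+\eta)(4+\eta)^{1+b+\eta}\le4^{1+b}+\eps/2$. Let $b'=b+\eta$, or $b'=0$ in the Gaussian case. Below, $C'$ denotes constants that depend only on $b$ and $\eta$.

Let $N=N(\alpha)$, and first restrict to finite subsets of $\calP$ and $\calQ$. Apply Lemma~\ref{lem:minimax} with one index, $m=N$, and $\eta$ in place of $\eps$. It gives a $b'$-stable $F$ at time $u=(1+\eta/2)N$ with $Q^{(u)}[\log F]\ge0$ and $P^{(u)}[F]\le C'\alpha$ for all these $P$ and $Q$.

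Let $s=(1+\eta)N$ and $H:=F_s\wedge1$, which is $b'$-stable. As in the previous proof, $Q^{(s)}[F_s^{-r}]\le1$ for $r=\eta/(4(1+b'))$. Hence $Q^{(s)}[H^{-r}]\le2$, and so $\|H\|_{0,s}\ge2^{-1/r}$ under $Q$. Under $P$, we have $\|H\|_{3/2,s}\le(C'\alpha)^{2/3}$.

Take $t=(4+\eta)^{1+b'}s$. Lemma~\ref{lem:thin} applies with $(p,q)=(0,-3-\eta)$ and with $(p,q)=(3/2,\,3+\eta/2)$. By Markov's inequality,
\[
Q^{(t)}[H_t\le\alpha^{1/3}]\le C'\alpha^{1+\eta/3},\qquad P^{(t)}[H_t>\alpha^{1/3}]\le C'\alpha^{1+\eta/6}.
\]
Both bounds are below $\alpha/4$ when $\alpha_0$ is small. Lemma~\ref{lem:depoisson}(b), compactness and rounding give a test on $\lceil t\rceil$ observations with errors at most $\alpha$ on all of $\calP\cup\calQ$. Finally, $t\le(4^{1+b}+\eps/2)N$, and Theorem~\ref{th:lb1} gives $N\le(S(\alpha)+7)/(1-6\eps_\alpha)$. Since $\eps_\alpha\le16\sqrt{(1+b)/L}$, the claim follows for small $\alpha_0$.

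\section{Proof of Theorem~\ref{th:cutoff}}\label{app:cutoff}
In this appendix, $R^{(t)}$ always denotes the Poisson sample. We use only Lemmas~\ref{lem:fallback}, \ref{lem:thin} and~\ref{lem:depoisson}(b), which place no condition on the hypotheses, and the following fact.

\begin{lemma}\label{lem:amplify}
Let $\eps\in(0,1/12]$, and let $\psi:\mathcal X^t\to\{0,1\}$ have level $\alpha^{1-\eps}$. For $n'\ge(1+3\eps)t$, let $U$ be the average of $\psi$ over all ordered selections of $t$ out of $n'$ observations. If $\alpha$ is small enough in terms of $\eps$, then $\{U\ge1-\eps\}$ has level $\alpha/2$.
\end{lemma}
\begin{proof}
The inequality of \citet{Finner} states that $\E\prod_If_I^{c_I}\le\prod_I(\E f_I)^{c_I}$, when each $f_I\ge0$ depends on a set $I$ of independent coordinates and the weights $c_I\ge0$ satisfy $\sum_{I\ni i}c_I\le1$ for each $i$. Each observation occurs in a fraction $t/n'$ of the selections. So, with $\lambda=(1-\eps)L$,
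\[
\E_P\big[e^{\lambda n'U/t}\big]\le\big(\E_P[e^{\lambda\psi}]\big)^{n'/t}\le2^{n'/t}.
\]
For small $\alpha$, Markov's inequality bounds the level by $(2\alpha^{1-2\eps})^{1+3\eps}$. It remains to note that $(1-2\eps)(1+3\eps)\ge1+\eps/2$.
\end{proof}

\paragraph*{(b) implies (a)} Fix $\beta\in(0,1/2)$ and $\eps\in(0,1/12]$, and let $\delta=\eps\beta/4$. The integer $k$ is chosen below. Let $n=n_k(\alpha,\beta)$, with corresponding set $D$. Let $g(\omega)$ be the probability that a uniformly random ordered selection of $n-k$ points of $\omega$ lies in $D$. Let $h(\omega)$ be the probability that such a selection of $n$ points is $k$-good. Each is set to zero if $\omega$ has too few points.

We claim that $g(\omega')\ge h(\omega)$ whenever $\omega'\subseteq\omega$ omits at most $k$ points. To see this, select $n$ points of $\omega$, discard those outside $\omega'$, and keep the first $n-k$ of the rest. By symmetry, the result is a uniform selection from $\omega'$. It lies in $D$ whenever the original selection is $k$-good.

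With $b=L/k$, define
\[
F(\omega):=\min_{\omega'\subseteq\omega}e^{b(|\omega|-|\omega'|)}\max\{g(\omega'),\alpha\}.
\]
This function is $b$-stable. Since $e^{bk}\alpha=1$, the claim gives $h\le F\le\max\{g,\alpha\}\le1$. Hence $P^{(n)}[F]\le2\alpha$ and $Q^{(n)}[F]\ge\beta/2$.

Let $t=\lceil(1+\eps)n\rceil$ and $p=\eps/(8(1+b))$. Then $(t/n)^{1/(1+b)}\ge1+4p$, so the exponent $q$ in Lemma~\ref{lem:thin} is at most $-p$. As $F^p\ge F$, that lemma gives $Q^{(t)}[F_t^{-p}]\le2/\beta$. With $c=(\beta\delta/2)^{1/p}$, it follows that
\[
Q^{(t)}[F_t\le c]\le\delta,\qquad P^{(t)}[F_t>c]\le2\alpha/c .
\]
Lemma~\ref{lem:depoisson}(b) gives a test $\psi:\mathcal X^t\to\{0,1\}$ with level $8\alpha/c$ and power at least $1-4\delta$. Now
\[
\log\frac8c=\log8+\frac8\eps\Big(1+\frac Lk\Big)\log\frac2{\beta\delta},
\]
which is at most $\eps L$ once $k$ and $L$ are large in terms of $\eps$ and $\beta$. Fix such a $k$. The test of Lemma~\ref{lem:amplify} has level $\alpha/2$. By Markov's inequality, its power is at least $1-4\delta/\eps=1-\beta$. Therefore, eventually,
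\[
n_0(\alpha,1-\beta)\le(1+3\eps)(1+\eps)\,n_k(\alpha,\beta)+3 .
\]
Use (b), and then let $\eps\to0$.

\paragraph*{(a) implies (b)} By (a) and monotonicity in $\beta$, the numbers $n_0(\alpha,\beta)$, $\beta\in(0,1)$, are all asymptotically equivalent. Fix $k\ge0$, $\beta\in(0,1)$ and $\eps\in(0,1/12]$, and let $\delta=(1-\beta)\eps^{k+1}$. Take a test $\psi$ on $t=n_0(\alpha,1-\delta)$ observations, with level $\alpha$ and power at least $1-\delta$. Put $n'=\lceil(1+3\eps)t\rceil$ and $n=n'+k$. By Lemma~\ref{lem:amplify}, the set $D=\{U\ge1-\eps\}\subseteq\mathcal X^{n'}$ eventually has level $\alpha/2$.

Let $V$ be the average of $1-\psi$ over ordered selections of $t$ out of all $n$ observations. The fraction of selections that avoid $k$ given observations is $\prod_{i=0}^{k-1}\frac{n-t-i}{n-i}$, which is at least $\eps^k$ once $n\le3t$. Hence, after any $k$ deletions, $1-U\le V/\eps^k$. The sample is therefore $k$-good unless $V>\eps^{k+1}$, and this has $Q$-probability at most $\delta/\eps^{k+1}=1-\beta$. So $n_k(\alpha,\beta)\le(1+3\eps)t+k+1$, and (b) follows.

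\paragraph*{The stopping time} Apply the last construction with $k=0$ and $\beta=1-\eps$. If its test fails to reject, continue on fresh data with the test of Lemma~\ref{lem:fallback}. This gives $S(\alpha)\le(1+C\eps)n'$. Conversely, if $\tau\in\calT_\alpha$ has $\sup_Q\E_Q[\tau]\le s$, then Markov's inequality gives $Q[\tau\le(1+\eps)s]\ge\eps/2$ for every $Q$. So $n_0(\alpha,\eps/2)\le(1+\eps)S(\alpha)$. By (a), these two bounds show that $S(\alpha)/n_0(\alpha,1/2)\to1$.

\end{appendix}

\end{document}
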